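\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathrm{ind}_{KZ}^{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Invariants of universal supersingular modules]{Determination of the
pro-$p$ Iwahori invariants of universal supersingular modules for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Qp$ be a non-archimedean local field of residue characteristic $p$,
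and let $\sigma$ be a Serre weight. We give an explicit basis of the pro-$p$
Iwahori invariants of the universal supersingular module $\ind\sigma/(T)$ of
$\mathrm{GL}_2(F)$. There is no condition on $\sigma$, on $p$, on the residue
field or on the characteristic of $F$. As applications, we determine the
$\mathrm{GL}_2(\cO_F)$-socle as a module over the spherical Hecke algebras, and
all homomorphisms between universal supersingular modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\cO$,
uniformizer $\varpi$ and residue field $\Fq\subset k=\overline{\mathbb F}_p$,
where $q=p^f$. Let $G=\mathrm{GL}_2(F)$, with centre $Z$, and let
$K=\mathrm{GL}_2(\cO)$. Let $I\subset K$ be the upper triangular Iwahori
subgroup and $I(1)$ its pro-$p$ Sylow subgroup. A weight is an irreducible
smooth representation $\sigma$ of $K$ over $k$, extended to $KZ$ by letting
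$\varpi$ act trivially. Barthel and Livn\'e \cite{BL} showed that
$\mathrm{End}_G(\ind\sigma)=k[T]$. Up to twist, the supersingular
representations of $G$ are the irreducible quotients of the universal modules
\[
\pi(\sigma)=\ind\sigma\,/\,T(\ind\sigma).
\]
For $F=\Qp$, Breuil \cite{Br} classified the supersingular representations by
proving that $\pi(\sigma)^{I(1)}$ has dimension two. In this article we
determine $\pi(\sigma)^{I(1)}$ for every other field $F$ and every $\sigma$.

After a twist we may assume that $\sigma=\sigma_r$ is the tensor product of the
Frobenius twists of the $\mathrm{Sym}^{r_j}k^2$, where
$r=\sum_{j=0}^{f-1}r_jp^j$ and $0\le r_j\le p-1$. The problem has been studied
for finite extensions of $\Qp$. Schein \cite{Sc} treated totally ramified
extensions, and Hendel \cite[Theorem 1.2]{He} gave a basis for all finite
extensions when $2<r_j<p-3$ for every $j$. For $f>1$, Jana extended this to
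$1<r_j<p-1$ (see the introduction of \cite{CJS}). Recently
Chitrao, Jana and Soneji \cite{CJS} settled the cases $r=0$ and $r=q-1$ for
$q>3$. For $f>1$ these results cover only two values of $r$ if $p\le3$. For any
fixed $p$ they cover a proportion of the weights which tends to $0$ as $f$
grows.

We say that $F$ is \emph{unramified} if it is an unramified extension of $\Qp$,
and \emph{ramified} otherwise. In particular, fields of characteristic $p$ are
ramified. Indices $j$ are read modulo $f$. Write $\pi=\pi(\sigma_r)$, realize
$\sigma_r$ inside the forms of degree $r$ in $x,y$ (see \S\ref{hecke}), and let
$v\in\pi$ be the image of $[1,x^r]$. For $\mu\in\Fq$, with Teichm\"uller lift
$[\mu]$, put
\[
g_\mu=\mat{\varpi}{[\mu]}{0}{1},\qquad \Pi=\mat{0}{1}{\varpi}{0},\qquad
S=\sum_{\mu\in\Fq}g_\mu .
\]
Consider the set of integers
\[
\cN_0=\{p^j : r_j\ge1\}\ \sqcup\ \{(r_j+1)p^j : r_j\le p-2\}\subset[1,q-1].
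\]
We call its elements of the \emph{first} and of the \emph{second kind}
respectively. For $\nu\in\cN_0$, with $j$ as in this description, define
$m_\nu\in\pi$ by
\[
m_\nu=\begin{cases}
[1,x^{r-\nu}y^\nu]&\text{if $\nu$ is of the first kind,}\\[2pt]
\dfrac{(-1)^r}{r_j+1}\displaystyle\sum_{\mu\in\Fq}\mu^\nu g_\mu v
&\text{if $\nu$ is of the second kind.}
\end{cases}
\]
Let $\cN=\cN_0$ if $F$ is ramified, and
$\cN=\cN_0\setminus\{p^j: r_j\ge1,\ r_{j-1}\ne p-1\}$ if $F$ is unramified.
Modulo $q-1$, the set $\cN$ consists of all the $(r_j+1)p^j$, together with all
the $p^j$ if $F$ is ramified. For $\nu\in\cN$ we define an integer $n_\nu$ and a
vector $c_\nu$ by the \emph{first} line of the following table which applies.

\medskip
\begin{center}
\begin{tabular}{clcc}
\hline
line & condition & $n_\nu$ & $c_\nu$\\ \hline
1 & $q=2$ & 2 & $\Pi Sm_\nu+m_\nu$\\
2 & $q=3$ and $r=1$ & 2 & $\Pi m_{3-\nu}$\\
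3 & first kind, $p$ odd and $r=2p^j$ & 1 & $-\Pi m_\nu$\\
4 & first kind, and either $r_j\ge2$, or $p=2$ and $r_{j+1}=1$ & 1 & 0\\
5 & first kind, remaining cases & 2 & 0\\
6 & second kind, $r\ne r_jp^j$ & 0 & 0\\
7 & second kind, $f=1$ and $r=p-2$ & 2 & 0\\
8 & second kind, $f=1$ and $r=p-3$ & 1 & $-\Pi m_\nu$\\
9 & second kind, remaining cases & 1 & 0\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent Put $z_{\nu,n}=S^nm_\nu+c_\nu$ for $n=n_\nu$, and
$z_{\nu,n}=S^nm_\nu$ for $n>n_\nu$. Our main theorem is the following.

\begin{theorem}\label{main1}
Let $F\ne\Qp$ be any non-archimedean local field and let $0\le r\le q-1$. Then
the vectors
\[
v,\quad \Pi v,\quad z_{\nu,n},\quad \Pi z_{\nu,n}
\qquad(\nu\in\cN,\ n\ge n_\nu)
\]
form a basis of $\pi(\sigma_r)^{I(1)}$.
\end{theorem}

The case distinctions in the table affect only finitely many vectors, and they
disappear from the description of the $K$-socle. For a weight $\sigma'$, the
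space $\Hom_K(\sigma',\pi)=\Hom_G(\ind\sigma',\pi)$ is a $k[T]$-module. Let
$\chi_\nu$ be the character $\mat{a}{b}{c}{d}\mapsto\bar a^{\,r-\nu}\bar
d^{\,\nu}$ of $I$, and put $\sigma_r^*=\sigma_{q-1-r}\otimes\det^r$.

\begin{theorem}\label{main2}
Let $F\ne\Qp$. For every weight $\sigma'$, the $k[T]$-module
$\Hom_K(\sigma',\pi(\sigma_r))$ is finitely generated.
\begin{enumerate}
\item Its rank is $1$ if $I$ acts on $\sigma'^{I(1)}$ by $\chi_\nu$ for some
$\nu\in\cN$, and $0$ otherwise.
\item Its torsion submodule is isomorphic to $k[T]/(T)$ if
$\sigma'\cong\sigma_r$. The same holds for $\sigma'\cong\sigma_r^*$ provided
that $f=1$ or $r\in\{0,q-1\}$. In all other cases it is zero.
\end{enumerate}
\end{theorem}

Let $\sigma^{(\nu)}$ be the unique weight of dimension greater than one whose
$I(1)$-invariants have character $\chi_\nu$. The two theorems have the following
consequence.

\begin{cor}\label{main3}
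Let $F\ne\Qp$.
\begin{enumerate}
\item The space $\Hom_G(\pi(\sigma'),\pi(\sigma_r))$ is spanned by an
isomorphism in the two cases of Theorem \ref{main2}~(2), and is zero otherwise.
In particular $\mathrm{End}_G(\pi(\sigma_r))=k$.
\item There is an embedding
$\bigoplus_{\nu\in\cN}\ind\sigma^{(\nu)}\hookrightarrow\pi(\sigma_r)$ whose image
meets every non-zero subrepresentation non-trivially. No non-zero
subrepresentation of $\pi(\sigma_r)$ is admissible or irreducible.
\end{enumerate}
\end{cor}

Let us compare these statements with the known ones. Up to scalars, the vectors
$S^nm_\nu$ are the vectors $t_n^j$ and $s_{n+1}^{\nu}$ of \cite{He}. In the ranges
of Hendel, Jana and Chitrao--Jana--Soneji only lines 4, 6 and 9 occur, and
Theorem \ref{main1} agrees with their results. For general weights the answer
differs from the generic one in three ways. First, vectors of the first kind
occur for unramified $F$ whenever a digit $p-1$ is followed by a non-zero digit.
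Second, a sequence $S^nm_\nu$ may become invariant only at a later step. Third,
in lines 1, 2, 3 and 8 its first invariant member needs a correction from the
opposite half of the tree.

The equality $\mathrm{End}_G(\pi)=k$ was proved in \cite{He} and \cite{CJS} in
their ranges. Ghate and Pandey \cite[Lemma 11.1]{GP} showed that $\pi$ has no
irreducible subrepresentation for totally ramified $F\neq\Qp$. Schraen
\cite{Schr}, for quadratic extensions, and Wu \cite{Wu}, for all proper finite
extensions of $\Qp$, proved non-admissibility results for all weights in their
work on finite presentation.

\subsection{Outline of the proof}
Let $M_0=kv\oplus k\Pi v$, and let $M\subset\pi$ be the part coming from one half
of the Bruhat--Tits tree. Such half-tree modules are a standard tool, see
\cite{Hu}, \cite{Schr} and \cite{Wu}. We have $\pi/M_0=M/M_0\oplus\Pi M/M_0$.
Moreover, modulo a subspace $M_1$ of dimension $q+1$, the space $M$ is the direct
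sum of $q$ copies of $M/M_0$ (Lemma \ref{structure}). Thus invariant vectors are
built from $M_1$ by repeatedly applying $S$, and Lucas' theorem shows that the
only possible starting points are the $m_\nu$.

We then follow the cocycle $g\mapsto gm-m$ as $m$ is replaced by $Sm$. This
involves three explicit functions on $I(1)$ and the carry in the addition of
Witt vectors, whose role goes back to \cite{Br}. For $\nu\in\cN$ the carry
contributes nothing, and the cocycle vanishes after at most three steps
(\S\ref{invariant}). For $\nu\notin\cN$ the carry gives an obstruction at the
first step, which no vector of $M_1$ can remove (\S\ref{elimination}). The
theorems are deduced in \S\ref{result}.

\section{Background}

\subsection{Notation}
We assume throughout that $F\ne\Qp$, and use the following conventions.
\begin{enumerate}
\item For $i,i'\in[0,q-1]$ we write $i\preceq i'$ if each base $p$ digit of $i$
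is at most the corresponding digit of $i'$, and $i\prec i'$ if also $i\ne i'$. By
Lucas' theorem, $\binom{i'}{i}\ne0$ in $k$ if and only if $i\preceq i'$.
\item We put $s=q-1-r$ and $v'=\Pi v$.
\item The functions $\mu^i$ with $0\le i\le q-1$, where $0^0=1$, form a basis of
the $k$-valued functions on $\Fq$. For such a function $\phi$ and $z\in\pi$ we
put $\br{\phi}z=\sum_{\mu}\phi(\mu)g_\mu z$. Thus $Sz=\br{1}z$.
\item We put $w=\mat0110$, $u(b)=\mat1b01$ and $N_0=u(\cO)$.
\end{enumerate}
The element $\Pi$ normalizes $I$ and $I(1)$, and $\Pi^2$ acts trivially on $\pi$.
We have $g_\mu=u([\mu])w\Pi$ and $Ig_\mu\subset\bigcup_\lambda g_\lambda I$.

\subsection{The operator $T$}\label{hecke}
We take $\sigma_r$ to be the span of the $x^{r-i}y^i$ with $i\preceq r$, on which
$\mat abcd\in K$ acts by $P(x,y)\mapsto P(\bar ax+\bar cy,\bar bx+\bar dy)$.
Every weight has the form $\sigma_r\otimes\det^t$, and its $I(1)$-invariants are
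spanned by $x^r$. The compact induction $\ind(\sigma_r\otimes\det^t)$ is spanned
by symbols $[g,P]$, subject to $[gh,P]=[g,hP]$ for $h\in KZ$, and $G$ acts by
$g'[g,P]=[g'g,P]$. The operator $T$ is given by
\begin{equation}\label{T}
T[g,P]=\sum_{\mu\in\Fq}P(1,-\mu)\,[gg_\mu,x^r]+(-1)^tP(0,1)\,[g\Pi,x^r],
\end{equation}
see \cite{BL} and \cite[\S2.1]{He}. For $t=0$ we also note that
\begin{equation}\label{back}
[g_\mu\Pi,x^r]=[1,(\mu x+y)^r].
\end{equation}
We shall use the following fact \cite[Proposition 14]{BL}, only for Corollary
\ref{main3}~(2): the vectors $S^n[1,x^r]$ and $\Pi S^n[1,x^r]$ with $n\ge0$ form
a basis of the $I(1)$-invariants of $\ind(\sigma_r\otimes\det^t)$.

\subsection{The filtration of the half-tree}
The vectors $v$ and $v'$ are $I(1)$-invariant eigenvectors for $I$. Define
$I$-stable subspaces of $\pi$ by
\[
M_0=kv+kv',\qquad M_{n+1}=\sum_{\mu}g_\mu M_n,\qquad M=\sum_{n\ge0}M_n .
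\]
Let $\tau$ be the span of the $g_\mu v$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item The map $P\mapsto[1,P]$ embeds $\sigma_r$ in $\pi$, and its image is
spanned by the $g_\mu v'$. The space $\tau$ is the $K$-representation generated by
$v'$, and $M_1=\sigma_r\oplus\tau$. The linear relations among $v'$ and the
$g_\mu v$ are exactly
\[
\br{P(1,-\mu)}v+P(0,1)v'=0\qquad(P\in\sigma_r).
\]
In particular $\dim M_0=2$ and $M_n\subset M_{n+1}$.
\item We have $\pi/M_0=M/M_0\oplus\Pi M/M_0$ as representations of $I$.
\item The map $(a_\mu)_\mu\mapsto\sum_\mu g_\mu a_\mu$ is a bijection from
$\bigoplus_{\mu\in\Fq}M/M_0$ to $M/M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\ind\sigma_r$ and $e=[1,x^r]\in V$. Let $V_n$ be the span of the
$[g_{\mu_1}\cdots g_{\mu_n},P]$, and let $V^+=\bigoplus_{n\ge0}V_n$. The cosets
$g_{\mu_1}\cdots g_{\mu_n}KZ$ and their translates by $\Pi$ are distinct and
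exhaust $G/KZ$. Hence $V=V^+\oplus\Pi V^+$.

By \eqref{T} and \eqref{back}, for $\xi\in V^+$ we can write
$T\xi=T_0\xi+\ell(\xi)\Pi e$, with $T_0\xi\in V^+$ and $\ell(\xi)\in k$. Thus
\begin{equation}\label{halves}
T(\xi+\Pi\xi')=\bigl(T_0\xi+\ell(\xi')e\bigr)+\Pi\bigl(T_0\xi'+\ell(\xi)e\bigr)
\qquad(\xi,\xi'\in V^+).
\end{equation}
Since $r\le q-1$, the map $P\mapsto(P(1,-\mu))_\mu$ is injective. So if the highest
non-zero component of $\xi$ lies in $V_n$, then that of $T_0\xi$ lies in
$V_{n+1}$. It follows that
\[
TV\cap(V_0\oplus V_1\oplus\Pi V_0)=TV_0 .
\]
Moreover $TV_0\subset V_1\oplus k\Pi e$, and $TV_0$ projects injectively to $V_1$.
This gives the embedding of $\sigma_r$, the list of relations, and
$\sigma_r\cap\tau=0$. The relation for $P=y^r$ shows that $v'\in\tau$. As $1$ and
the $u([\mu])w$ represent $K/I$, the vector $v'$ generates $\tau$. By Lucas'
theorem and the independence of the functions $\mu^i$, the forms $(\mu x+y)^r$
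span $\sigma_r$. With \eqref{back} this proves (1).

The space $M$ is now seen to be the image of $V^++k\Pi e$. By \eqref{halves} we
have $\pi/M_0=Q\oplus\Pi Q$ with $Q=V^+/(ke+T_0V^+)=M/M_0$, which is (2).

Finally, $M/M_1=V^+/(V_0+\sum_\mu kg_\mu e+T_0V^+)$. We have
\[
V^+=V_0\oplus\bigoplus_\mu g_\mu V^+,\qquad T_0V_0\subset\sum_\mu kg_\mu e,\qquad
T_0(g_\mu\xi)\equiv g_\mu T_0\xi\bmod V_0 .
\]
Therefore $M/M_1=\bigoplus_\mu g_\mu Q$, which is (3).
\end{proof}

If $m\in M$ and $Sm\in M_n$ with $n\ge1$, then $Sm=\sum g_\mu a_\mu$ with
$a_\mu\in M_{n-1}$, and part (3) gives $m\in M_{n-1}$. Hence
\begin{equation}\label{raise}
m\in M_n\setminus M_{n-1}\ \Longrightarrow\ Sm\in M_{n+1}\setminus M_n
\qquad(n\ge1).
\end{equation}

\section{Binomial and matrix identities}

For $z\in\{v,v'\}$ let $U_z$ be the space of functions $\phi$ on $\Fq$ such that
$\br\phi z\in M_0$. By Lemma \ref{structure}~(1), a vector
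$\br\phi v+\br\psi v'$ lies in $M_0$ if and only if $\phi\in U_v$ and
$\psi\in U_{v'}$.

\begin{lemma}\label{sums}
Let $0\le i\le q-1$.
\begin{enumerate}
\item We have $\br{\mu^i}v=0$ if $i\prec r$, and $\br{\mu^r}v=(-1)^{r+1}v'$. The
space $U_v$ is spanned by the $\mu^i$ with $i\preceq r$.
\item We have $\br{\mu^i}v'=0$ unless $s\preceq i$, and $\br{\mu^s}v'=-v$. The
space $U_{v'}$ is spanned by the $\mu^i$ for which $s\prec i$ does not hold.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $P=x^{r-i}y^i$ in Lemma \ref{structure}~(1). For (2), recall that
$\sum_\mu\mu^n$ is $-1$ if $n$ is a positive multiple of $q-1$, and is $0$ for all
other $n\ge0$. So \eqref{back} gives
\[
\br{\mu^i}v'=\sum_\mu\mu^i(\mu x+y)^r=-\binom{r}{q-1-i}x^{q-1-i}y^{i-s},
\]
with an additional term $-x^r$ when $i=r=q-1$. The binomial coefficient is
non-zero exactly when $q-1-i\preceq r$, that is, when $s\preceq i$.
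\end{proof}

\begin{lemma}\label{first}
The vectors $m_\nu$ with $\nu\in\cN_0$ form a basis of $(M_1/M_0)^{N_0}$.
\end{lemma}

\begin{proof}
For $z\in\{v,v'\}$ we have $u(b)\br{\phi(\mu)}z=\br{\phi(\mu-\bar b)}z$. Write
$\phi=\sum\phi_i\mu^i$. For $b\in\Fq$ we have
\begin{equation}\label{taylor}
\phi(\mu-b)-\phi(\mu)=\sum_{l=1}^{q-1}(-b)^l\sum_{i\ge l}\binom il\phi_i\mu^{i-l}.
\end{equation}
This lies in $U_z$ for every $b$ if and only if each inner sum does. As $U_z$ is
spanned by monomials, the condition is that $\mu^{i'}\in U_z$ whenever
$i'\prec i$ and $\phi_i\ne0$. So a basis of the invariants is given by the
$\br{\mu^i}z$, where $i$ is minimal for $\preceq$ subject to $\mu^i\notin U_z$.

For $z=v$ these exponents are the $(r_j+1)p^j$ with $r_j\le p-2$. For $z=v'$ they
are the $s+p^j$ with $r_j\ge1$. Modulo $kv$, the vector $\br{\mu^{s+p^j}}v'$ is a
non-zero multiple of $x^{r-p^j}y^{p^j}$.
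\end{proof}

For $z\in\pi$ let $\partial z$ be the function $g\mapsto gz-z$ on $I(1)$. Define
three $\Fq$-valued functions of $g=\mat abcd\in I(1)$ by
\[
\kappa=\bar b,\qquad \kappa'=\overline{c/\varpi},\qquad
\varepsilon=\overline{(a-d+bc)/\varpi}.
\]
The map $(\kappa,\kappa',\varepsilon):I(1)\to\Fq^3$ is onto. Hence the functions
$\kappa^{p^j},\kappa'^{p^j},\varepsilon^{p^j}$ with $0\le j<f$ are linearly
independent. We have
\begin{equation}\label{conj}
\partial(\Pi z)(g)=\Pi\,\partial z(\Pi^{-1}g\Pi),\qquad
\Pi^{-1}g\Pi=\mat{d}{c/\varpi}{\varpi b}{a}.
\end{equation}
Conjugation by $\Pi$ exchanges $\kappa$ and $\kappa'$, and it fixes $\varepsilon$
if $p=2$.

Let $\eta\in\Fq$ be the reduction of $p/\varpi$, so that $\eta\ne0$ exactly when
$F$ is unramified. Put
\[
D(\mu,b)=\frac{(\mu-b)^p+b^p-\mu^p}{p}\in\mathbb Z[\mu,b].
\]
This has degree $p-1$ in $\mu$, with leading term $-b\mu^{p-1}$.

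\begin{lemma}\label{transfer}
For $g\in I(1)$ and $\mu\in\Fq$ let $h_\mu=g_\mu^{-1}\,g\,g_{\mu-\kappa(g)}$. Then
$h_\mu\in I(1)$, and
\begin{equation}\label{dS}
\partial(Sz)(g)=\sum_\mu g_\mu\,\partial z(h_\mu)\qquad(z\in\pi).
\end{equation}
In particular $S$ preserves $\pi^{I(1)}$. Moreover there is $\gamma(g)\in\Fq$,
independent of $\mu$, such that
\begin{align*}
\kappa(h_\mu)&=\gamma(g)+\varepsilon(g)\mu-\kappa'(g)\mu^2
+\eta\,D(\mu,\kappa(g))^{1/p},\\
\varepsilon(h_\mu)&=\varepsilon(g)-2\kappa'(g)\mu,\qquad\qquad \kappa'(h_\mu)=0 .
\end{align*}
\end{lemma}

\begin{proof}
Write $a=1+\varpi a_1$, $b=[b_0]+\varpi b_1$, $c=\varpi c_1$ and $d=1+\varpi d_1$,
and let $\lambda=\mu-b_0$. Multiplying out, we get
\[
h_\mu=\begin{pmatrix}a-c[\mu]&\varpi^{-1}\bigl(a[\lambda]+b-[\mu](c[\lambda]+d)\bigr)\\
\varpi c&c[\lambda]+d\end{pmatrix}.
\]
The upper right entry equals
\[
\varpi^{-1}([\lambda]+[b_0]-[\mu])+a_1[\lambda]+b_1-c_1[\lambda][\mu]-d_1[\mu].
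\]
It is integral, so $h_\mu\in I(1)$. Since $gg_\lambda=g_\mu h_\mu$, we obtain
\eqref{dS}.

In characteristic zero we have
$[\mu]\equiv([\lambda^{1/p}]+[b_0^{1/p}])^p\bmod p^2$, so the first term of this
entry reduces to $\eta D(\mu,b_0)^{1/p}$. In characteristic $p$ that term and
$\eta$ are both zero. The other terms reduce to
\[
(\bar b_1-\bar a_1b_0)+(\bar a_1-\bar d_1+\bar c_1b_0)\mu-\bar c_1\mu^2,
\]
which gives $\kappa(h_\mu)$. Finally,
$\varepsilon(h_\mu)=\bar a_1-\bar d_1-\bar c_1(2\mu-b_0)$, and the lower left entry
of $h_\mu$ lies in $\varpi^2\cO$.
\end{proof}

\section{Determination of invariant vectors}\label{invariant}

For $\nu\in\cN_0$ put $v_\nu=v$ if $\nu$ is of the first kind, and $v_\nu=v'$ if it
is of the second kind. The pair $(j,v_\nu)$ determines $\nu$.

\begin{lemma}\label{step0}
Let $\nu\in\cN_0$. If $\nu$ is of the second kind and $r\ne r_jp^j$, then
$\partial m_\nu=0$. In all other cases
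\[
\partial m_\nu=\kappa^{p^j}v_\nu,\qquad
\partial(\Pi m_\nu)=\kappa'^{p^j}\Pi v_\nu .
\]
\end{lemma}

\begin{proof}
For the first kind, use $(\kappa x+y)^{p^j}=\kappa^{p^j}x^{p^j}+y^{p^j}$. For the
second kind,
\[
\partial(\br{\mu^\nu}v)=\br{(\mu^{p^j}-\kappa^{p^j})^{r_j+1}-\mu^\nu}v .
\]
The exponents of $\mu$ which occur are the $ip^j$ with $i\le r_j$. By Lemma
\ref{sums}~(1) only the exponent $r$ can contribute. It occurs exactly when
$r=r_jp^j$, and then it contributes $(-1)^r(r_j+1)\kappa^{p^j}v'$. The formula for
$\Pi m_\nu$ follows from \eqref{conj}.
\end{proof}

\begin{lemma}\label{step12}
Let $\nu\in\cN$ with $\partial m_\nu\ne0$. Put $X_\nu=\br{\mu^{p^j}}v_\nu$ and
$Y_\nu=\br{\mu^{2p^j}}v_\nu$. Then
\begin{align}
\partial(Sm_\nu)&=\varepsilon^{p^j}X_\nu-\kappa'^{p^j}Y_\nu,\label{one}\\
\partial(S^2m_\nu)&=\varepsilon^{p^j}\br{1}X_\nu
-2\kappa'^{p^j}\br{\mu^{p^j}}X_\nu .\label{two}
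\end{align}
\end{lemma}

\begin{proof}
By \eqref{dS} and Lemma \ref{step0} we have
$\partial(Sm_\nu)(g)=\br{\kappa(h_\mu)^{p^j}}v_\nu$. We substitute the formula of
Lemma \ref{transfer}. Note that $r_j\ge1$ for the first kind, and that the digit
$s_j=p-1-r_j$ is at least $1$ for the second kind. So $\br1v_\nu=0$ by Lemma
\ref{sums}, and the term $\gamma(g)$ contributes nothing.

The term involving $D$ is absent if $F$ is ramified. If $F$ is unramified, then
$f\ge2$ because $F\neq\Qp$, so $j-1$ and $j$ are different indices. The term is
then a combination of the $\br{\mu^{ip^{j-1}}}v_\nu$ with $0\le i\le p-1$. For the
first kind, $\nu\in\cN$ means that $r_{j-1}=p-1$, so $ip^{j-1}\prec r$. For the
second kind, $s_j\ge1$ gives $s\not\preceq ip^{j-1}$. In both cases these vectors
vanish by Lemma \ref{sums}. This proves \eqref{one}. Applying Lemma
\ref{transfer} to \eqref{one} gives \eqref{two}.
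\end{proof}

For $\nu\in\cN_0\setminus\cN$ it is convenient to put $n_\nu=1$.

\begin{prop}\label{cocycles}
\begin{enumerate}
\item The vectors $z_{\nu,n}$ with $\nu\in\cN$ and $n\ge n_\nu$ are
$I(1)$-invariant.
\item The functions $\partial(S^nm_\nu)$ and $\partial(\Pi S^nm_\nu)$ with
$\nu\in\cN_0$ and $0\le n<n_\nu$ are linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Recall that $S$ preserves $\pi^{I(1)}$. Line 6 of the table is therefore
settled by Lemma \ref{step0}. In the other lines Lemma \ref{step12} applies, and
we read off $X_\nu$ and $Y_\nu$ from Lemma \ref{sums}. If $p=2$, the function
$\mu^{2p^j}$ is $\mu^{p^{j+1}}$, with $j+1$ taken modulo $f$. Assume for now that
$q>2$.

For the first kind we have $p^j\preceq r$. So $X_\nu=0$ unless $r=p^j$, in which
case $X_\nu=v'$. We have $Y_\nu=-v'$ in line 3, $Y_\nu=0$ in line 4, and
$Y_\nu\in\tau\setminus M_0$ in lines 2 and 5.

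For the second kind we have $r=r_jp^j$, so every digit of $s$ is non-zero. If
$f\ge2$, this gives $X_\nu=Y_\nu=0$. If $f=1$, then $X_\nu=Y_\nu=0$ for $s\ge3$.
For $s=2$ we get $X_\nu=0$ and $Y_\nu=-v$. For $s=1$ we get $X_\nu=-v$ and
$Y_\nu\in\sigma_r\setminus M_0$.

\smallskip\noindent\textbf{Case (i)} Lines 4 and 9. Here $X_\nu=Y_\nu=0$, so
$Sm_\nu$ is invariant.

\smallskip\noindent\textbf{Case (ii)} Lines 3 and 8. Here $X_\nu=0$ and
$Y_\nu=-\Pi v_\nu$. Hence
$\partial(Sm_\nu)=\kappa'^{p^j}\Pi v_\nu=\partial(\Pi m_\nu)$ and
$\partial(S^2m_\nu)=0$.

\smallskip\noindent\textbf{Case (iii)} Lines 5 and 7, so that $q>3$. We claim that
\eqref{two} vanishes. This is clear if $X_\nu=0$. Otherwise there are two
possibilities. Either $X_\nu=v'$ and $r=p^j$, and then $s\notin\{0,p^j\}$ because
$q>3$. Or $X_\nu=-v$, $f=1$ and $r=p-2\ge3$. In both,
$\br1X_\nu=\br{\mu^{p^j}}X_\nu=0$ by Lemma \ref{sums}.

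\smallskip\noindent\textbf{Case (iv)} Line 2. Here $\cN=\{1,2\}$, $r=s=1$, $X_1=v'$
and $X_2=-v$. Thus $\br1X_\nu=0$ and $\br\mu X_\nu=-v_\nu$. As $p=3$, we get
\[
\partial(S^2m_\nu)=2\kappa'v_\nu=-\partial(\Pi m_{3-\nu}).
\]
Since $\kappa'(h_\mu)=0$, we also have $\partial(S^3m_\nu)=0$.

\smallskip\noindent\textbf{Case (v)} Line 1, that is, $q=2$. Here
$\cN_0=\cN=\{1\}$ and $X_1=Y_1=\Pi v_1$. By Lemmas \ref{step0} and \ref{step12} and
by \eqref{conj},
\begin{equation}\label{qtwo}
\begin{aligned}
\partial m_1&=\kappa v_1,&\qquad \partial(Sm_1)&=(\varepsilon+\kappa')\Pi v_1,\\
\partial(\Pi m_1)&=\kappa'\Pi v_1,&\partial(\Pi Sm_1)&=(\varepsilon+\kappa)v_1,
\end{aligned}
\end{equation}
and $\partial(S^2m_1)=\varepsilon\br1\Pi v_1=\varepsilon v_1$. Hence
$S^2m_1+\Pi Sm_1+m_1$ is invariant. Also
$\partial(S^3m_1)=\varepsilon\br1v_1=0$.

\smallskip
(2) If $q=2$, the functions in question are the four in \eqref{qtwo}. They are
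independent because $\kappa,\kappa',\varepsilon$ are.

Let $q>2$, and consider a linear relation. Terms with $n=1$ occur only in lines
2, 5 and 7. In these lines $X_\nu\in M_0$ and $Y_\nu\notin M_0$. Modulo $M_0$ the
terms with $n=0$ vanish, and those with $n=1$ become $-\kappa'^{p^j}Y_\nu$ and
$-\kappa^{p^j}\Pi Y_\nu$. For each $j$ there is at most one $\nu$ of each kind, and
the corresponding vectors $Y_\nu$ lie in different summands of
$M_1/M_0=\sigma_r/kv\oplus\tau/kv'$. So the terms with $n=1$ have coefficient
zero. The remaining functions are $\kappa^{p^j}v_\nu$ and
$\kappa'^{p^j}\Pi v_\nu$, for distinct pairs $(j,v_\nu)$, and these are
independent.
\end{proof}

\section{Elimination of other vectors}\label{elimination}

\begin{prop}\label{upper}
The vectors
\[
m_\nu\quad(\nu\in\cN_0),\qquad S^nm_\nu\quad(\nu\in\cN,\ n\ge1)
\]
form a basis of $(M/M_0)^{N_0}$.
\end{prop}

\begin{proof}
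Call this set $\mathcal B$. It is linearly independent modulo $M_0$ by Lemma
\ref{first} and \eqref{raise}. The functions $\varepsilon$ and $\kappa'$ vanish on
$N_0$, and $h_\mu\in N_0$ when $g\in N_0$. So \eqref{one} and \eqref{dS} show that
$S^nm_\nu$ is $N_0$-invariant for $\nu\in\cN$ and $n\ge1$.

Let $m\in M_n$ be $N_0$-invariant modulo $M_0$. We prove by induction on $n$ that
$m\in M_0+\mathrm{span}\,\mathcal B$. For $n\le1$ this is Lemma \ref{first}. Let
$n\ge2$, and write $m=\sum_\mu g_\mu a_\mu$ with $a_\mu\in M_{n-1}$. By Lemma
\ref{structure}~(3), the $a_\mu$ modulo $M_0$ are determined by $m$ modulo $M_1$.
The identity $u(\varpi b)g_\mu=g_\mu u(b)$ therefore shows that $a_0$ is
$N_0$-invariant modulo $M_0$. Since $u([\mu])g_0=g_\mu$ and
$u([\mu])g_\lambda\in g_{\lambda+\mu}N_0$, we also get $a_\mu\equiv a_0\bmod M_0$.
Hence $m\equiv Sa_0\bmod M_1$.

We apply the induction hypothesis to $a_0$. After subtracting from $m$ a
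combination of elements of $\mathcal B$, we may assume that
\[
m=\sum_{p^j\in\cN_0\setminus\cN}\alpha_j\,Sm_{p^j}+\br\phi v+\br\psi v'
\qquad(\alpha_j\in k).
\]
By Lemma \ref{first}, it suffices to show that all the $\alpha_j$ are zero. The
sum is empty if $F$ is ramified, so we may assume that $\eta\ne0$.

Apply $u([b])-1$ with $b\in\Fq$, and take the component in $\tau$. By Lemmas
\ref{transfer} and \ref{step0}, and because $1\in U_v$,
\begin{equation}\label{obstruction}
\sum_{p^j\in\cN_0\setminus\cN}\alpha_j\,\eta^{p^j}D(\mu,b)^{p^{j-1}}
+\phi(\mu-b)-\phi(\mu)\in U_v\qquad(b\in\Fq).
\end{equation}
Fix an index $j$ in this sum, and let $i\in[0,f-1]$ represent $j-1$. Then
$r_i\ne p-1$, so the coefficient of $\mu^{(p-1)p^i}$ in \eqref{obstruction}
vanishes for every $b\in\Fq$. This coefficient is a polynomial in $b$ of degree
at most $q-1$, so it is the zero polynomial.

We compute its term in $b^{p^i}$. In the sum only the index $j$ contributes, and it
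gives $-\alpha_j\eta^{p^j}b^{p^i}$. By \eqref{taylor}, a contribution from $\phi$
would have to come from the monomial $\mu^{p^{i+1}}$, and it would carry the factor
$\binom{p^{i+1}}{p^i}=0$. Therefore $\alpha_j=0$.
\end{proof}

\section{Main results}\label{result}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{structure}~(2) and Proposition \ref{upper}, the set
$\{v,v'\}\cup\mathcal B\cup\Pi\mathcal B$ is linearly independent. Let $W$ be its
span. The two components in $M/M_0\oplus\Pi M/M_0$ of an $I(1)$-invariant vector
are $I(1)$-invariant, and $\Pi$ normalizes $I(1)$. So Proposition \ref{upper}
gives $\pi^{I(1)}\subset W$.

Let $W'\subset W$ be the span of the $S^nm_\nu$ and $\Pi S^nm_\nu$ with
$\nu\in\cN_0$ and $n<n_\nu$. All the $c_\nu$ and $\Pi c_\nu$ lie in $W'$. Hence the
vectors listed in the theorem form a basis of a complement of $W'$ in $W$. By
Proposition \ref{cocycles}, the map $\partial$ is zero on this complement and
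injective on $W'$. So the complement is $\pi^{I(1)}$.
\end{proof}

For $z\in\pi$ let $\delta(z)$ be the least $n\ge0$ such that the component of $z$
in $M/M_0$, for the decomposition of Lemma \ref{structure}~(2), lies in $M_n/M_0$.

\begin{lemma}\label{depth}
If $\delta(z)\ge1$ and $\delta(\Pi z)\le\delta(z)$, then $\delta(Sz)=\delta(z)+1$.
\end{lemma}

\begin{proof}
Let $n=\delta(z)$. Write $z=m+\Pi m'$ with $m\in M_n\setminus M_{n-1}$ and
$m'\in M_n$. By \eqref{raise} we have $\delta(Sm)=n+1$. Now $wg_0=\Pi$, and
$wg_\mu\in g_{1/\mu}I$ for $\mu\ne0$. Hence $wM_n\subset M_n+\Pi M_{n-1}$. This
space is $I$-stable, so it contains $S\Pi m'=\sum_\mu u([\mu])wm'$. Thus
$\delta(S\Pi m')\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\sigma'=\sigma_{r'}\otimes\det^t$, and let $\chi'$ be the character of $I$
on $x^{r'}$. Evaluation at $x^{r'}$ identifies $\Hom_K(\sigma',\pi)$ with a
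subspace $A$ of the $\chi'$-eigenspace of $\pi^{I(1)}$. By \eqref{T}, the operator
$T$ acts on $A$ as
\[
S'=\begin{cases}S&\text{if }r'>0,\\ S+(-1)^t\Pi&\text{if }r'=0.\end{cases}
\]
We first observe that
\begin{equation}\label{produce}
S'z\in A\quad\text{for every $z\in\pi^{I(1)}$ with character $\chi'$.}
\end{equation}
Indeed, the $q+1$ vectors $[\Pi,x^{r'}]$ and $[g_\mu,x^{r'}]$ of $\ind\sigma'$ are a
basis of the $K$-representation induced from the character of $I$ on $\Pi z$. So
there is a $K$-equivariant map sending them to $\Pi z$ and $g_\mu z$. Its
composite with $P\mapsto T[1,P]$ sends $x^{r'}$ to $S'z$.

(1) Let $z\in A$. The vector $S\Pi z=\sum_\mu u([\mu])wz$ is $I(1)$-invariant and
lies in the $K$-span of $z$, so it is a multiple of $z$. If we had
$\delta(\Pi z)>\delta(z)$, this would contradict Lemma \ref{depth} applied to
$\Pi z$. Hence $\delta(\Pi z)\le\delta(z)$.

It follows that the spaces $A_n=\{z\in A:\delta(z)\le n\}$ are finite
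dimensional, and that $A_0=A\cap M_0$. Lemma \ref{depth} also gives
\begin{equation}\label{shift}
\delta(S'z)=\delta(z)+1\qquad(z\in A\setminus A_0).
\end{equation}
So $S'$ induces injections $A_n/A_{n-1}\to A_{n+1}/A_n$ for $n\ge1$.

The matrices $\mathrm{diag}([a],[d])$ commute with $S$ and act on $m_\nu$ by
$\chi_\nu$, and the characters $\chi_\nu$ are distinct. By Proposition \ref{upper}
and \eqref{raise}, for $n\ge2$ the space $A_n/A_{n-1}$ embeds in the span of those
$S^{n-1}m_\nu$ with $\nu\in\cN$ and $\chi_\nu=\chi'$. If there is no such $\nu$,
then $A=A_0$, which is finite dimensional. If there is one, then \eqref{produce}
gives the element $S'S^3m_\nu$ of $A\setminus A_0$. In that case $A_n/A_{n-1}$ has
dimension one for all large $n$, and $A$ is finitely generated of rank one.

(2) By \eqref{shift}, the torsion submodule lies in $A_0$. Let
$\alpha v+\beta v'\in A_0$. The corresponding map sends $\sigma'$ into
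$\sigma_r\oplus\tau$. Since $v$ generates $\sigma_r$ and $v'$ generates $\tau$, we
have $\sigma'\cong\sigma_r$ if $\alpha\ne0$, and $\sigma'\cong\tau$ if
$\beta\ne0$.

By Lemmas \ref{first} and \ref{step0}, the space $\tau^{I(1)}$ has as a basis $v'$
and the $m_\nu$ of line 6. That line occurs exactly when there are indices
$j\ne j'$ with $r_j\le p-2$ and $r_{j'}\ge1$, that is, when $f\ge2$ and $0<r<q-1$.
In this case $\dim\tau^{I(1)}\ge2$, so $\tau$ is reducible. Otherwise every
non-zero $K$-subrepresentation of $\tau$ contains $v'$, so $\tau$ is irreducible.
Its dimension is $q+1-\dim\sigma_r$, and $I$ acts on $v'$ by $\bar d^{\,r}$. Hence
$\tau\cong\sigma_r^*$, which is not isomorphic to $\sigma_r$.

Thus $A_0=kv$ or $A_0=kv'$ in the two cases of the statement, and $A_0=0$
otherwise. In the first case $S'v=0$ by the definition of $\pi$. In the second,
Lemma \ref{sums}~(2) gives $S'v'=\br1v'=0$ if $r\ne q-1$, and
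$S'v'=\br1v'+v=0$ if $r=q-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
(1) The space $\Hom_G(\pi(\sigma'),\pi)$ is the kernel of $T$ on
$\Hom_K(\sigma',\pi)$, so Theorem \ref{main2}~(2) gives its dimension. The image
of a non-zero element contains $v$ or $v'$, so such an element is surjective. If
$f=1$ or $r\in\{0,q-1\}$, we obtain a surjection $\pi(\sigma_r^*)\to\pi(\sigma_r)$.
Applying this to $q-1-r$ and twisting, we obtain a surjection in the opposite
direction. Both composites are non-zero scalars, so both maps are isomorphisms.

(2) Let $N\ge4$ and $\nu\in\cN$. The vector $S^{N-1}m_\nu$ is $I(1)$-invariant. By
\eqref{produce} there is a $G$-equivariant map $\ind\sigma^{(\nu)}\to\pi$ sending
the standard generator to $S^Nm_\nu$. By Theorem \ref{main1} and the fact recalled
at the end of \S\ref{hecke}, the sum of these maps over $\nu\in\cN$ is injective
on $I(1)$-invariants. It is therefore injective, as $I(1)$ is a pro-$p$ group.
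Call its image $P_N$. The space $P_N^{I(1)}$ is spanned by the $S^nm_\nu$ and
$\Pi S^nm_\nu$ with $\nu\in\cN$ and $n\ge N$. It has finite codimension in
$\pi^{I(1)}$, and $\bigcap_NP_N^{I(1)}=0$.

Let $\pi'\subset\pi$ be a non-zero subrepresentation. It contains a weight
$\sigma'$, and hence a non-zero vector $z$ of the corresponding space $A$. If
$z\in A_0$, then $\pi'$ contains $v$ or $v'$, so $\pi'=\pi$. Otherwise the vectors
$S'^nz\in\pi'$ are linearly independent by \eqref{shift}. In both cases
$\pi'^{I(1)}$ is infinite dimensional, since $\cN$ is non-empty. So $\pi'$ is not
admissible, and $\pi'\cap P_N\ne0$ for every $N$. If $\pi'$ were irreducible, it
would lie in every $P_N$, which contradicts $\bigcap_NP_N^{I(1)}=0$.
\end{proof}

\end{document}
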